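\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\m}{\mathfrak m}
\newcommand{\dd}{\mathfrak d}
\newcommand{\Sch}{\mathscr S}
\newcommand{\E}{\mathscr E_+}
\newcommand{\D}{\mathscr D_+}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Smoothing effect for ZK-type operators]{A short proof of the microlocal smoothing effect for variable coefficient ZK-type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

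\begin{abstract}
Federico and Tramontana proved that, for a class of Zakharov--Kuznetsov operators with variable coefficients, decay of the initial datum along a bicharacteristic yields microlocal regularity at positive times. We give a short proof of their theorem, which uses neither scattering variables nor derivatives of the Hamiltonian flow in the initial point. The cutoffs are functions of one explicit quantity attached to a single trajectory, and all the estimates follow from one induction on the powers of $\la x\ra+t\la\xi\ra^2$. The argument also shows that a moment of order $s$ gives $2s$ derivatives instead of $s$, which is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the regularity, at positive times, of the solution to the Cauchy problem
\begin{equation}\label{CP}
\begin{cases}
D_tu-Au=0\quad\text{in }(0,T]\times\R^n,\\
u(0)=u_0\in L^2(\R^n),
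\end{cases}
\qquad A=D_1\sum_{i,j=1}^nD_ia_{ij}(x)D_j .
\end{equation}
Here $n\ge2$, and $(a_{ij})$ is a decaying perturbation of the identity satisfying (H1)--(H3) of Section~\ref{s.ZK}. When $a_{ij}=\delta_{ij}$ this is the linear part of the Zakharov--Kuznetsov (ZK) equation of plasma physics. For well-posedness and global smoothing estimates for operators of this kind, see \cite{Ch,FT0}.

The exchange of decay for regularity goes back to Kato \cite{Ka} and Craig, Kappeler and Strauss \cite{CKS0} for equations of KdV type. For the nonlinear ZK equation with constant coefficients, decay of order $s$ in a half-space gives $\lfloor2s\rfloor$ derivatives \cite{LP,MR}. The microlocal theory was started in \cite{CKS} for Schr\"odinger operators and developed in \cite{Wu,Do1,Na,Do2}, among others. Operators of higher order are treated in the analytic category in \cite{Ta}.

The microlocal smoothing theorem for \eqref{CP} is due to Federico and Tramontana \cite{FT}, and theirs is the only proof we know. Following \cite{CKS}, they introduce scattering variables, estimate all derivatives of the flow and of these variables, and build their symbols from them. They then run one induction on the decay and another on the regularity, with a separate argument for fractional orders. We show that this machinery can be avoided.

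To state the results, fix $(x_0,\xi_0)$ with $\xi_0\ne0$. Let $\gamma_+$ be the forward bicharacteristic of the principal symbol $a_3$ of $A$ issued from this point, and let $\omega_\infty$ be the limit of $\hat\xi=\xi/|\xi|$ along it. By a \emph{neighborhood of $\gamma_+$} we mean a set containing $U\cap\{|\xi|>R\}$, for some $R$ and some open set $U\supset\gamma_+$ conic in $\xi$. Let $0\le\rho<\delta\le1-\rho/2$ and put $\xi^{(2)}=\nabla(\xi_1|\xi|^2)$. The moment of order $K/2$ is measured by a symbol $s_0\in S(0,K/2;\rho,\delta)$ (see Section~\ref{s.pre}). We assume that $\E^0=\{|s_0|^2\ge\la x\ra^K\}$ is a neighborhood of $\gamma_+$ and that, for some $\varepsilon_0,R>0$,
\begin{equation}\label{Gamma}
\E^0\supset\Big\{|x|,|\xi|>R,\quad 1-\hat\xi\cdot\omega_\infty<\varepsilon_0,\quad 1-\frac{x\cdot\xi^{(2)}}{|x||\xi^{(2)}|}<\frac{\varepsilon_0}{\la x\ra^{\rho}}\Big\}.
\end{equation}
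These are among the properties prescribed for $s_0=\sqrt{b_0}$ in \cite[Theorem 4.15 and Section 5]{FT}, where $\delta=1-\rho$. We do not need the sign conditions imposed there on Poisson brackets.

\begin{theorem}\label{T1}
Let $K\ge0$, let $s_0$ be as above, and let $u_0\in L^2$ satisfy $\Op(s_0)u_0\in L^2$. Let $\varepsilon>0$, and let $m_\ell,k_\ell\ge0$, $1\le\ell\le J$, be real numbers with $m_\ell+k_\ell\le K$. Then there are symbols
\[
0\le b_\ell\in S(m_\ell,k_\ell;\rho,\delta),\qquad 0\le c_\ell=\{a_3,b_\ell\}\in S(m_\ell+2,k_\ell-1;\rho,\delta)
\]
with the following properties. The sets
\[
\E^\ell=\{b_\ell\ge\la x\ra^{k_\ell}\la\xi\ra^{m_\ell}\},\qquad
\D^\ell=\{c_\ell\ge\la x\ra^{k_\ell-1}\la\xi\ra^{m_\ell+2}\},
\]
where the exponent $k_\ell-1$ is replaced by $-1-\varepsilon$ if $k_\ell=0$, are neighborhoods of $\gamma_+$. With $\D^0=\E^0$, they satisfy
\[
\E^\ell\cup\D^\ell\subset\supp b_\ell\subset\E^{\ell-1}\cap\D^{\ell-1}.
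\]
For all $T>0$ and $\mu\ge m_\ell/2$, the solution of \eqref{CP} satisfies
\[
\text{\rm(i)}\ \sup_{0\le t\le T}t^{\mu}\big|\re(u,\Op(b_\ell)u)\big|<\infty,\qquad
\text{\rm(ii)}\ \int_0^Tt^{\mu}\big|\re(u,\Op(c_\ell)u)\big|\,dt<\infty .
\]
\end{theorem}

As in \cite[Remark 5.5]{FT}, the pairings in (i) and (ii) are understood through approximation by Schwartz data. We prove that the approximations converge.

Theorem~\ref{T1} contains \cite[Theorem 1.1]{FT}. To see this, put $\kappa=K-\lfloor K\rfloor$. List first the orders $(0,2jr)$ of the auxiliary family of \cite[Theorem 5.2]{FT}, and then the orders $(\ell+\kappa,K-\ell-\kappa)$, $0\le\ell\le\lfloor K\rfloor$. The time exponents $\ell+\kappa(1+\varepsilon')$ used there are at least $(\ell+\kappa)/2$, so they are allowed. The last neighborhood is defined there with $\la\xi\ra^K$ in place of $\la\xi\ra^{K+2}$, and so lies between our last set $\D^J$ and $\supp b_J$.

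The next two results are Theorems 1.2 and 1.3 of \cite{FT}, with $2s$ in place of $s$. The hypothesis of the first follows from the moment condition of \cite[Definition 5.8]{FT}.

\begin{theorem}\label{T2}
Let $s\ge0$, and let $s_0\in S(0,s;0,1)$ be such that $\{|s_0|\ge\la x\ra^s\}$ is a neighborhood of $\gamma_+$. If $u_0$ and $\Op(s_0)u_0$ are in $L^2$, then $(x_0,\xi_0)\notin WF^{2s}(u(t))$ for all $t\in(0,T]$.
\end{theorem}

\begin{theorem}\label{T3}
If $s\ge0$ and $\la x\ra^su_0\in L^2$, then $u(t)\in H^{2s}_{\rm loc}$ for all $t\in(0,T]$. If this hypothesis holds for every $s$, then $u(t)\in C^\infty$ for all $t\in(0,T]$.
\end{theorem}

The proof rests on two observations. First, $\p_{\xi_1}a_3\gtrsim|\xi|^2$, so $x_1$ is a parameter along every bicharacteristic. The mean value theorem then shows that a suitably weighted distance to $\gamma_+$ is nonincreasing along the flow, and this provides all the cutoffs. Second, near $\gamma_+$ the weight $\la x\ra+t\la\xi\ra^2$ is comparable to one that is monotone for the transport equation. Its powers measure decay and regularity together, so one induction suffices.

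The underlying ideas have precedents. Positive commutators with nested cutoffs, and the symbol classes, are used as in \cite{CKS,FT}. Cutoffs centered on one trajectory and widening along it appear in Nakamura \cite{Na}. Weights that add time multiplied by speed to the distance from the origin are familiar from Doi's work \cite{Do1,Do2}. The induction starts from Kato's identity \cite{Ka}. Our contribution is the function \eqref{Theta} and the resulting reduction of the theorem to Proposition~\ref{main}. No result of \cite{FT} is used.

Section~\ref{s.pre} recalls the calculus, and Section~\ref{s.ZK} contains the hypotheses and Kato's estimate. The cutoffs are constructed in Section~\ref{s.flow} and the theorems are proved in Section~\ref{s.smooth}. Section~\ref{s.last} discusses optimality. The appendix gives the routine proof of well-posedness.

\medskip
\textbf{Notation.} We write $x=(x_1,x')$, $D=-i\p$ and $\la x\ra=(1+|x|^2)^{1/2}$. The norm and inner product of $L^2(\R^n)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. Constants, including those implicit in $\lesssim$ and $\approx$, do not depend on $t\in[0,T]$ or on the solution. We have $(x_0,\xi_0)\notin WF^s(f)$ if $\Op(q)f\in L^2$ for some $q\in S^s_{1,0}$ elliptic at $(x_0,\xi_0)$. The set $WF^s(f)$ is empty exactly when $f\in H^s_{\rm loc}$.

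\section{Preliminaries}\label{s.pre}

\subsection{The scattering calculus}
Let $0\le\rho<\delta\le1$, and put
\[
W=\la x\ra+t\la\xi\ra^2\quad(0\le t\le T),\qquad h=\la x\ra^{\rho-\delta}\la\xi\ra^{-1}.
\]
A \emph{weight} $\m$ is a product of real powers of $\la x\ra$, $\la\xi\ra$ and $W$. We write $q\in S(\m)$ if
\[
|\p_x^\beta\p_\xi^\alpha q|\le C_{\alpha\beta}\,\m\,\la\xi\ra^{-|\alpha|}\la x\ra^{\rho|\alpha|-\delta|\beta|}\quad\text{for all }\alpha,\beta .
\]
Symbols may depend continuously on $t$, with uniform bounds. Note that $\m\in S(\m)$. The class $S(\la\xi\ra^m\la x\ra^k)$ is denoted by $S(m,k;\rho,\delta)$. We use the Kohn--Nirenberg quantization $\Op$ and abbreviate
\[
[q]_f=\re(\Op(q)f,f),\qquad f\in\Sch(\R^n).
\]

The metric $\la x\ra^{-2\delta}|dx|^2+\la x\ra^{2\rho}\la\xi\ra^{-2}|d\xi|^2$ is slowly varying and temperate, with Planck function $h$. We use three standard facts \cite[Theorems 18.5.4, 18.5.10, 18.6.3, 18.6.7]{Ho}. In each of them, bounded families of symbols give uniform bounds.
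\begin{itemize}
\item[(C1)] The symbols of $\Op(q_1)\Op(q_2)$ and $\Op(q)^*$ have the expansions $\sum\p_\xi^\alpha q_1D_x^\alpha q_2/\alpha!$ and $\sum\p_\xi^\alpha D_x^\alpha\bar q/\alpha!$. After sufficiently many terms, the remainder has any prescribed negative order in both $x$ and $\xi$.
\item[(C2)] If $q\in S(1)$, then $\Op(q)$ is bounded on $L^2$.
\item[(C3)] If $q\in S(h^{-1})$ and $\re q\ge0$, then $[q]_f\ge-C\|f\|^2$ (sharp G\aa rding inequality).
\end{itemize}
We write $P\equiv P'$ if $P-P'\in\Op S(1)$. In (C1), the terms with $\alpha\ne0$ gain a factor $h$ in weight, and no term enlarges supports.

\subsection{Two consequences}

\begin{lemma}\label{div}
Let $q\in S(\m)$ and $Q=\Op(q)$, and suppose that $|q|\gtrsim\m$ on $\supp b$.
\begin{itemize}
\item[(a)] If $b\in S(\m)$, then $\Op(b)\equiv\Op(b^\sharp)Q$ with $b^\sharp\in S(1)$.
\item[(b)] If $b\in S(\m^2\m')$, then $\Op(b)\equiv Q^*\Op(b^\sharp)Q$ with $b^\sharp-b/|q|^2\in S(h\m')$.
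\end{itemize}
\end{lemma}

\begin{proof}
Take $b/q$, respectively $b/|q|^2$, as a first choice of $b^\sharp$. By (C1), the error is $\equiv\Op(b_1)$, where $\supp b_1\subset\supp b$ and $b_1$ gains a factor $h$ over $b$. Repeat with $b_1$. Since $h\le(\la x\ra\la\xi\ra)^{\rho-\delta}$, the error is in $S(1)$ after finitely many steps.
\end{proof}

\begin{lemma}\label{comp}
Let $d,e\in S(\m)$ satisfy $|e|\le\re d$, and let $\chi\in S(1)$ equal $1$ on $\supp d$. Then there is $e'\in S(h\m)$, supported in $\supp\chi$, such that
\[
|[e]_f|\le[d]_f+[e']_f+C\|f\|^2,\qquad f\in\Sch .
\]
\end{lemma}

\begin{proof}
Let $Q=\Op(\chi(h\m)^{1/2})$. By Lemma~\ref{div}(b), $\Op(d\pm e)\equiv Q^*\Op(b_\pm)Q$ with $b_\pm-(d\pm e)/(h\m)\in S(1)$. By (C2) and (C3), $[d\pm e]_f\ge-C\|Qf\|^2-C\|f\|^2$. Finally, $CQ^*Q\equiv\Op(e')$ with $e'$ as stated.
\end{proof}

\section{ZK-type operators}\label{s.ZK}

The hypotheses on the real, smooth, symmetric matrix $(a_{ij})$ are those of \cite{FT}:
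\begin{itemize}
\item[(H1)] $a_{1j}=\delta_{1j}$ for all $j$;
\item[(H2)] $\Lambda^{-1}|\xi|^2\le a_2(x,\xi):=\sum a_{ij}(x)\xi_i\xi_j\le\Lambda|\xi|^2$;
\item[(H3)] $|\p^\beta(a_{ij}-\delta_{ij})|\le C_\beta\la x\ra^{-2-|\beta|}$ for all $\beta$.
\end{itemize}
Thus $a_3=\xi_1a_2$. We write $H=\{a_3,\cdot\}=\p_\xi a_3\cdot\p_x-\p_xa_3\cdot\p_\xi$ and
\[
p=\p_{\xi_1}a_3=a_2+2\xi_1^2\ge\Lambda^{-1}|\xi|^2 .
\]

Let $0<\theta\le1$ and $\phi=e^{M\psi}$, where $\psi(x_1)=\int_0^{x_1}\la\tau\ra^{-1-\theta}d\tau$. Integration by parts gives Kato's identity: for $f\in\Sch$,
\[
2\re(iAf,\phi f)=\int\phi'''|f|^2-2\phi'|\p_1f|^2-\sum_{i,j}(\phi'a_{ij}-\phi\,\p_1a_{ij})\,\p_if\,\overline{\p_jf}\ dx .
\]
Since $|\p_1a_{ij}|\lesssim\psi'$, there is $C_0$ independent of $M>0$ such that
\begin{equation}\label{kato0}
2\re(iAf,\phi f)\le-\Big(\frac M\Lambda-C_0\Big)\int\phi\psi'|\nabla f|^2dx+C_M\|f\|^2 .
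\end{equation}
The equation reads $\p_tu=iAu$, and $\phi\approx1$ for fixed $M$. Taking $M$ large and applying Gronwall's lemma, we find that every solution $u\in C^1([0,T];\Sch)$ satisfies
\begin{equation}\label{kato}
\sup_{0\le t\le T}\|u(t)\|^2+\int_0^T\|\la x\ra^{-(1+\theta)/2}u(t)\|_{H^1}^2\,dt\lesssim\|u_0\|^2 .
\end{equation}
We call these \emph{Schwartz solutions}. By Proposition~\ref{wp} there is one for each $u_0\in\Sch$, and the solution with datum in $L^2$ is a limit of them.

\section{The bicharacteristic flow of ZK-type operators}\label{s.flow}

From now on we fix $\sigma\in(\frac12,1]$. Unless otherwise stated, $S(\m)$ refers to $(\rho,\delta)=(1-\sigma,\sigma)$, so that $h=\la x\ra^{1-2\sigma}\la\xi\ra^{-1}$. We also put
\[
\dd_\theta=\la x\ra^{-1-\theta}\la\xi\ra^2,\qquad\theta\ge0 .
\]

\subsection{The distance to the bicharacteristic}
Let $\mathcal O_j$ be the class of scalar or vector functions, smooth for $\xi\neq0$ and homogeneous of degree $0$ in $\xi$, whose derivatives $\p_x^\beta\p_\xi^\alpha$ are $O(\la x\ra^{-j-|\beta|}|\xi|^{-|\alpha|})$. By (H3), the vector field $V=p^{-1}H$ has the form
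\[
V=\p_{x_1}+(v(\xi)+\mathcal O_2)\cdot\p_{x'}+|\xi|\,\mathcal O_3\cdot\p_\xi,\qquad v(\xi)=\frac{2\xi_1\xi'}{3\xi_1^2+|\xi'|^2}.
\]
In particular $V\mathcal O_j\subset\mathcal O_{j+1}$, and
\[
F:=(\hat\xi,\ x'-x_1v(\xi))\quad\text{satisfies}\quad VF\in\mathcal O_2 .
\]

Let $\tau_0$ be the first coordinate of $x_0$, and let $\gamma(\tau)=(\tau,y(\tau),\eta(\tau))$ be the integral curve of $V$ through $(x_0,\xi_0)$. Since $|y'|\lesssim1$ and $|(\log|\eta|)'|\lesssim\la\tau\ra^{-3}$, it is defined on $\R$ and $|\eta|\approx|\xi_0|$. Hence $\gamma_+=\gamma([\tau_0,\infty))$. Put $\omega=\eta/|\eta|$ and $F_*=F\circ\gamma$. For $j\ge1$,
\begin{equation}\label{Fstar}
F_*^{(j)}=(V^jF)\circ\gamma=O(\la\tau\ra^{-1-j}).
\end{equation}
So $F_*$ is bounded and $\omega(\tau)$ has a limit $\omega_\infty$ as $\tau\to+\infty$.

Set $z=x_1-\tau_0+2$. We work in $\{z>1,\ \xi\ne0\}$, where $z\approx\la x_1\ra\le\la x\ra$. Define
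\[
(\zeta,Y)=F(x,\xi)-F_*(x_1).
\]
Explicitly, $\zeta=\hat\xi-\omega(x_1)$ and $Y=x'-y(x_1)-x_1\big(v(\hat\xi)-v(\omega(x_1))\big)$, so that
\begin{equation}\label{dist}
|x'-y(x_1)|\le|Y|+Cz|\zeta| .
\end{equation}
We have $V(\zeta,Y)=(VF)(x,\xi)-(VF)(\gamma(x_1))$. The mean value theorem in $(x',\hat\xi)$, at fixed $x_1$, and \eqref{dist} give
\begin{equation}\label{lip}
|V\zeta|+|VY|\lesssim z^{-2}|\zeta|+z^{-3}|x'-y(x_1)|\lesssim z^{-2}\big(|\zeta|+z^{-\sigma}|Y|\big).
\end{equation}

\subsection{Construction of symbols}
Choose a smooth nonincreasing function $\Phi$ that vanishes exactly on $[2,\infty)$ and has $\Phi(3/2)=1$. For a large constant $L$, define
\begin{equation}\label{Theta}
\Theta=e^{L/z}\big(|\zeta|^2+z^{-2\sigma}|Y|^2+|\xi|^{-2}+\Phi(z)\big),\qquad\lambda=e^{-L/z}|\xi|,
\end{equation}
and let $\Omega_r=\{\Theta<r\}$ for $0<r\le1$. Each $\Omega_r$ is a neighborhood of $\gamma_+$. On $\Omega_1$ we have $z>3/2$, $|\xi|>1$ and $|Y|\le z^\sigma$. Since $x'=Y+x_1v(\xi)+O(1)$, it follows that
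\[
z\approx\la x\ra,\qquad\lambda\approx\la\xi\ra\qquad\text{on }\Omega_1 .
\]

\begin{lemma}\label{cut}
If $L$ is large, the following statements hold.
\begin{itemize}
\item[(a)] On $\Omega_1$ we have $\lambda\in S(\la\xi\ra)$ and $0\le H\log\lambda\in S(\dd_0)$.
\item[(b)] For $0<r<r'<1$ there is $\chi\in S(1)$, supported in $\Omega_{r'}$ and equal to $1$ on $\Omega_r$, such that $0\le\chi\le1$ and $0\le H\chi\in S(\dd_0)$.
\end{itemize}
\end{lemma}

We fix such an $L$, and call the functions $\chi$ in (b) \emph{cutoffs}.

\begin{proof}
We have $V\log\lambda=Lz^{-2}+V\log|\xi|$ and $V\log|\xi|\in\mathcal O_3$, which gives (a).

Let $\Theta_0$ be the sum in parentheses in \eqref{Theta}. The functions $z^{-2\sigma}$ and $\Phi(z)$ are nonincreasing along $V$. Hence \eqref{lip} and $|V\log|\xi||\lesssim z^{-3}$ give $V\Theta_0\le Cz^{-2}\Theta_0$. Therefore $V\Theta\le(C-L)z^{-2}\Theta\le0$ for large $L$.

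By \eqref{Fstar}, on $\Omega_1$ the functions $\zeta$, $Y$ and $V(\zeta,Y)$ satisfy the bounds of $\mathcal O_0$, $\mathcal O_{-1}$ and $\mathcal O_2$ respectively. Thus $z^{-\sigma}Y$ is bounded there, and for $|\alpha|+|\beta|\ge1$,
\[
|\p_x^\beta\p_\xi^\alpha(z^{-\sigma}Y)|\lesssim\la x\ra^{1-\sigma-|\beta|}\la\xi\ra^{-|\alpha|}\le\la x\ra^{(1-\sigma)|\alpha|-\sigma|\beta|}\la\xi\ra^{-|\alpha|}.
\]
So $z^{-\sigma}Y\in S(1)$, and $V(z^{-\sigma}Y)=-\sigma z^{-1}z^{-\sigma}Y+z^{-\sigma}VY\in S(\la x\ra^{-1})$. The same two inclusions are immediate for $\zeta$, $|\xi|^{-2}$, $\Phi(z)$ and $e^{L/z}$. Hence $\Theta\in S(1)$ and $V\Theta\in S(\la x\ra^{-1})$ on $\Omega_1$.

Take $\varphi$ smooth and nonincreasing, equal to $1$ on $(-\infty,r]$ and to $0$ near $[r',\infty)$. Let $\chi=\varphi(\Theta)$, extended by zero. Then $H\chi=p\,\varphi'(\Theta)V\Theta$, and (b) follows.
\end{proof}

It remains to place $\Omega_r$ in the region where the datum decays.

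\begin{lemma}\label{incl}
\textup{(a)} If $s_0$ is as in Theorem~\ref{T1} and $\sigma=1-\rho/2$, then $\Omega_r\subset\E^0$ for small $r$.

\textup{(b)} If $s_0$ is as in Theorem~\ref{T2} and $\sigma=1$, then $|s_0|\ge\frac12\la x\ra^s$ on $\Omega_r$ for small $r$.
\end{lemma}

\begin{proof}
On $\Omega_r$ we have $|\xi|>r^{-1/2}$. For fixed $R'$, the set $\Omega_r\cap\{z\le R'\}$ shrinks, in the variables $(x,\hat\xi)$, to a compact arc of $\gamma_+$ as $r\to0$. It is therefore contained in any given neighborhood of $\gamma_+$ for small $r$. So it suffices to consider large $z$.

(a) On $\Omega_r$ we have $|\hat\xi-\omega_\infty|\le\sqrt r+Cz^{-1}$ and $x=x_1(1,v(\xi))+O(\sqrt r\,z^\sigma+1)$. The vector $(1,v(\xi))$ is a positive multiple of $\xi^{(2)}$. Hence
\[
1-\frac{x\cdot\xi^{(2)}}{|x||\xi^{(2)}|}\lesssim rz^{2\sigma-2}+z^{-2}\lesssim(r+z^{\rho-2})\la x\ra^{-\rho},
\]
and \eqref{Gamma} applies for $z$ large and $r$ small.

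(b) The symbol $q=\la x\ra^{-s}s_0$ satisfies $|\nabla_xq|\lesssim\la x\ra^{-1}$ and $|\nabla_\xi q|\lesssim\la\xi\ra^{-1}$. For small $r$, its modulus is at least $1$ at $(x_1,y(x_1),|\xi|\omega(x_1))$. By \eqref{dist}, its value at $(x,\xi)\in\Omega_r$ differs from its value there by $O(\sqrt r)$.
\end{proof}

\section{The microlocal smoothing effect}\label{s.smooth}

For a Schwartz solution $u$ we write $[b]$ for the function $t\mapsto[b(t)]_{u(t)}$.

\begin{lemma}\label{energy}
There is $\nu\in S(\dd_2)$ with the following property. If $b\in S(\m)$ is of class $C^1$ in $t$, then
\[
\frac d{dt}[b]=[\p_tb-Hb+\nu b]+[e]+O(\|u\|^2),
\]
where $e\in S(h\dd_0\m)$ and $\supp e\subset\supp b$.
\end{lemma}

\begin{proof}
With $B=\Op(b)$, the derivative of $(Bu,u)$ is $((\p_tB+iBA-iA^*B)u,u)$. By (H3), the symbols of $A$ and $A^*$ are $a_3+a'$ and $a_3+a''$, with $a',a''\in S(\dd_2)$. These lower order parts contribute $\nu b$, where $\nu=i(a'-a'')$, and terms in $S(h\dd_2\m)$. The expansion of $i[B,\Op(a_3)]$ begins with $-Hb$. Its other terms are multiples of $\p_\xi^\alpha a_3\,\p_x^\alpha b$ and $\p_\xi^\alpha b\,\p_x^\alpha a_3$ with $|\alpha|\ge2$. They lie in
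\[
S(\la\xi\ra^{3-|\alpha|}\la x\ra^{-\sigma|\alpha|}\m)\subset S(\la\xi\ra\la x\ra^{-2\sigma}\m)=S(h\dd_0\m).\qedhere
\]
\end{proof}

Fix $K\ge0$, a radius $r_0<1$, and a cutoff $\chi_0$ equal to $1$ on $\Omega_{r_0}$. Put
\[
Q_0=\Op(\chi_0\la x\ra^{K/2}),\qquad N(f)=\|f\|+\|Q_0f\| .
\]
The theorems all follow from the next estimate.

\begin{proposition}\label{main}
Let $0<\theta\le\sigma-\frac12$, $k\le K$ and $r<r_0$. Let $b\in S(W^k)$ and $e\in S(W^k\dd_\theta)$ be supported in $\Omega_r$. Then every Schwartz solution satisfies
\[
\sup_{0\le t\le T}|[b]|+\int_0^T|[e]|\,dt\lesssim N(u_0)^2 .
\]
\end{proposition}

\begin{proof}
Suppose first that $k\le0$. Then $\Op(b)$ is bounded. So is $(P^{-1})^*\Op(e)P^{-1}$, where $P=\la D\ra\la x\ra^{-(1+\theta)/2}$. Hence $|[b]|\lesssim\|u\|^2$ and $|[e]|\lesssim\|Pu\|^2$, and \eqref{kato} gives the claim.

Now let $0<k\le K$, and assume the claim for $k-\theta$ and all radii less than $r_0$. Since $W\lesssim\la x\ra\la\xi\ra^2$ and $2\theta\le2\sigma-1\le1$, we have $h\la x\ra^\theta\le\la x\ra^{-\theta}\la\xi\ra^{-1}\lesssim W^{-\theta}$. Therefore
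\begin{equation}\label{gain}
S(hW^k)\subset S(W^{k-\theta}),\qquad S(h\dd_0W^k)\subset S(W^{k-\theta}\dd_\theta).
\end{equation}

On $\Omega_1$ consider $w=z+\Lambda^{-1}t\lambda^2$. It satisfies $w\in S(W)$ and $w\approx W$. By Lemma~\ref{cut}(a),
\[
(H-\p_t)w=(p-\Lambda^{-1}\lambda^2)+\Lambda^{-1}tH\lambda^2\ge0,
\]
and this function belongs to $S(\dd_0W)$. Choose $r<r'<r''<r_0$ and a cutoff $\chi$ supported in $\Omega_{r'}$ and equal to $1$ on $\Omega_r$. Define
\[
g=C_1\chi\,w^k\exp(-Mz^{-\theta})\in S(W^k),\qquad d=Hg-\p_tg-\nu g\in S(\dd_0W^k).
\]
Both $\chi$ and $w^k$ are nondecreasing along $H-\p_t$. Hence, for $M$ large,
\[
\re d\ge(M\theta z^{-1-\theta}p-|\nu|)\,g\ge\dd_\theta\,g .
\]
We then take $C_1$ so large that $|b|\le g$ and $|e|\le\re d$.

Apply Lemma~\ref{comp} twice, with a cutoff supported in $\Omega_{r''}$ and equal to $1$ on $\Omega_{r'}$, and apply Lemma~\ref{energy} to $g$. This gives
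\begin{gather*}
|[b]|\le[g]+[b']+C\|u\|^2,\qquad|[e]|\le[d]+[e']+C\|u\|^2,\\
\frac d{dt}[g]+[d]\le[e'']+C\|u\|^2 .
\end{gather*}
The symbols $b',e',e''$ are supported in $\Omega_{r''}$. By \eqref{gain}, $b'\in S(W^{k-\theta})$ and $e',e''\in S(W^{k-\theta}\dd_\theta)$, so the inductive hypothesis applies to them. Integrating in time and using \eqref{kato}, we get, for $0\le t\le T$,
\[
|[b](t)|+\int_0^t|[e]|\,d\tau\le[g](0)+CN(u_0)^2 .
\]
Finally, $g(0)\in S(\la x\ra^K)$ is supported where $\chi_0=1$. So $[g](0)\lesssim N(u_0)^2$ by Lemma~\ref{div}(b).
\end{proof}

The passage to general data rests on the following lemma.

\begin{lemma}\label{dense}
Let $1-\sigma\le\rho<\delta\le\sigma$, and let $s_0\in S(0,K/2;\rho,\delta)$ satisfy $|s_0|\gtrsim\la x\ra^{K/2}$ on $\supp\chi_0$. If $u_0$ and $\Op(s_0)u_0$ are in $L^2$, then there are $u_{0,j}\in\Sch$ with $N(u_{0,j}-u_0)\to0$.
\end{lemma}

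\begin{proof}
We use the calculus of type $(\rho,\delta)$, which contains $Q_0$. Let $I_j=\Op(\varphi(x/j)\varphi(\xi/j))$, where $\varphi\in C_c^\infty$ equals $1$ near $0$. Then $I_ju_0\in\Sch$ and $I_ju_0\to u_0$ in $L^2$. The symbols of $I_j$ are bounded in $S(0,0;0,1)$. By (C1), $Q_0I_j\equiv\Op(q_j)$ uniformly in $j$, with $q_j$ bounded in $S(0,K/2;\rho,\delta)$ and supported in $\supp\chi_0$. By Lemma~\ref{div}(a),
\[
\|Q_0I_ju_0\|\lesssim\|\Op(s_0)u_0\|+\|u_0\| .
\]
Hence $Q_0I_ju_0\to Q_0u_0$ weakly in $L^2$. By Mazur's lemma, suitable convex combinations of the $I_ju_0$ converge to $u_0$ in the norm $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Take $\sigma=1-\rho/2$. Then the classes of type $(1-\sigma,\sigma)$ are contained in those of type $(\rho,\delta)$. By Lemma~\ref{incl}(a), we can choose $r_0$ and $\chi_0$ with $\supp\chi_0\subset\E^0$. Take radii $r_0>r_1>\dots>r_{J+1}>0$, and cutoffs $\chi_\ell$ supported in $\Omega_{r_\ell}$ and equal to $1$ on $\Omega_{r_{\ell+1}}$. Set
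\[
b_\ell=C_2\,\chi_\ell\,z^{k_\ell}\lambda^{m_\ell}\exp(-z^{-\varepsilon}),\qquad c_\ell=Hb_\ell .
\]
By Lemma~\ref{cut}, these symbols are in the required classes and
\[
c_\ell\ge p\,(k_\ell z^{-1}+\varepsilon z^{-1-\varepsilon})\,b_\ell\ge0 .
\]
For $C_2$ large, both $\E^\ell$ and $\D^\ell$ contain $\Omega_{r_{\ell+1}}$. They are contained in $\supp b_\ell\subset\Omega_{r_\ell}$. This proves the assertions about these sets.

We now drop the index $\ell$ and consider a Schwartz solution. We may assume $\mu=m/2$, and we claim that
\begin{equation}\label{apriori}
\sup_{0\le t\le T}t^{m/2}|[b]|+\int_0^Tt^{m/2}|[c]|\,dt\lesssim N(u_0)^2 .
\end{equation}
Since $t^{m/2}\la\xi\ra^m\la x\ra^k\le W^{m/2+k}\le W^K$, the first term is bounded by Proposition~\ref{main}. If $m>0$, take $\theta=\min\{m/2,\sigma-\frac12\}$. Then
\[
t^{m/2}\la\xi\ra^{m+2}\la x\ra^{k-1}\le W^{m/2+k+\theta}\dd_\theta\le W^K\dd_\theta,
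\]
so the proposition bounds the second term too.

If $m=0$, take $\theta=\sigma-\frac12$. Lemma~\ref{comp} with $d=e=c$, followed by Lemma~\ref{energy}, gives
\[
|[c]|\le-\frac d{dt}[b]+[e']+C\|u\|^2 ,
\]
with $e'\in S(W^K\dd_\theta)$ supported in some $\Omega_r$, $r<r_0$. We integrate in time and apply the proposition once more. This proves \eqref{apriori}.

The maps $u_0\mapsto t^{m/2}[b]\in C([0,T])$ and $u_0\mapsto t^{m/2}[c]\in L^1(0,T)$ are quadratic. By \eqref{apriori} and polarization, they extend continuously to the closure of $\Sch$ in the norm $N$. This closure contains the given datum by Lemma~\ref{dense}. Thus the pairings converge along any Schwartz sequence tending to $u_0$ in this norm, the limits do not depend on the sequence, and they satisfy (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Take $\sigma=1$ and $K=2s$. By Lemma~\ref{incl}(b), we can choose $r_0$ and $\chi_0$ so that Lemma~\ref{dense} applies. Let $\chi$ be a cutoff supported in $\Omega_r$, $r<r_0$, and let $Q=\Op(\chi\la\xi\ra^{2s})$. Then $t^{2s}Q^*Q\equiv\Op(b)$, with $b\in S(W^K)$ supported in $\Omega_r$. By Proposition~\ref{main}, Schwartz solutions satisfy
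\[
t^s\|Qu(t)\|\lesssim N(u_0).
\]
Let $u_j$ be the solutions with the data of Lemma~\ref{dense}. Then $u_j(t)\to u(t)$ in $L^2$, and $Qu_j(t)$ is bounded in $L^2$ for each $t>0$. Hence $Qu(t)\in L^2$. Since $\chi\la\xi\ra^{2s}\in S^{2s}_{1,0}$ is elliptic at $(x_0,\xi_0)$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Apply Theorem~\ref{T2} at every point, with $s_0=\la x\ra^s$. The second assertion follows by Sobolev embedding.
\end{proof}

\section{Optimality and perspectives}\label{s.last}

The exponent $2s$ cannot be increased, even when $a_{ij}=\delta_{ij}$. Fix $t>0$ and $0\ne f\in C_c^\infty$. Let $f_j=e^{ijx_1}f$ and $u_{0,j}=e^{-itA}f_j$. Near $\xi=(j,0)$, each derivative of $e^{-it\xi_1|\xi|^2}$ costs at most a factor $O(j^2)$. So $\|\la x\ra^su_{0,j}\|\lesssim j^{2s}$, first for integer $s$ and then for all $s\geq0$ by interpolation. The solution at time $t$ is $f_j$, which has fixed support and $H^{s'}$ norm $\approx j^{s'}$. By the closed graph theorem, Theorem~\ref{T3} can hold with $H^{s'}_{\rm loc}$ only if $s'\le2s$.

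We have not considered the inhomogeneous and nonlinear problems raised in \cite[Section 6]{FT}. Proposition~\ref{main} may be a convenient starting point for them.

\appendix
\section{Auxiliary results}

The following fact is standard (compare \cite{Ch,FT0}). We prove it for completeness.

\begin{proposition}\label{wp}
For $u_0\in L^2$, problem \eqref{CP} has a unique solution in $C([0,T];L^2)$, and $\sup_t\|u(t)\|\lesssim\|u_0\|$. If $u_0\in\Sch$, then $u\in C^1([0,T];\Sch)$.
\end{proposition}

\begin{proof}
Let $u_0\in\Sch$ and $0<\epsilon\le1$, and consider $\p_tu=P_\epsilon u$ with $P_\epsilon=iA-\epsilon\Delta^2$. For each norm $\|\la x\ra^jf\|_{H^j}$, the operator $e^{-\epsilon t\Delta^2}A$ has norm $O_\epsilon(t^{-3/4})$. So Picard iteration gives a solution in $C^1([0,T];\Sch)$. Since $\re(\Delta^2f,\phi f)\ge-C_M\|f\|^2$, inequality \eqref{kato0} holds with $P_\epsilon$ in place of $iA$, uniformly in $\epsilon$.

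Let $\mathcal Z_j=\{x^\beta\p^\alpha:|\alpha|+3|\beta|\le j\}$ and $E_j=\sum_{Z\in\mathcal Z_j}(\phi Zu,Zu)$. For $Z=x^\beta\p^\alpha\in\mathcal Z_j$,
\[
[Z,P_\epsilon]=[x^\beta,P_\epsilon]\p^\alpha+ix^\beta[\p^\alpha,A].
\]
The first term is a combination of elements of $\mathcal Z_j$ with bounded coefficients. The second is a sum of terms $\p_l\,c\,\p_{l'}Z'$, $c\,\p_lZ'$ and $cZ'$, with $Z'\in\mathcal Z_j$ and $|c|\lesssim\la x\ra^{-3}\le\psi'$. After one integration by parts, the commutators therefore contribute to $E_j'$ at most
\[
C\sum_{Z\in\mathcal Z_j}\int\phi\psi'|\nabla Zu|^2dx+C_ME_j,
\]
with $C$ independent of $M$ and $\epsilon$. For $M=M(j)$ large, the sum is absorbed by the negative term in \eqref{kato0}. Hence $E_j'\lesssim E_j$, uniformly in $\epsilon$. By the equation and the Arzel\`a--Ascoli theorem, a subsequence converges as $\epsilon\to0$ to a Schwartz solution of \eqref{CP}. Existence and the bound for $u_0\in L^2$ follow from \eqref{kato} by density.

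The same argument, with $e^{-M\psi}$ in place of $\phi$, solves $\p_tf=iA^*f$ backward in time in $\Sch$. Indeed, $A^*-A$ has order two and coefficients $O(\la x\ra^{-3})$, so it is absorbed like the commutators. For any solution $u\in C([0,T];L^2)$ of \eqref{CP}, the pairing $(u(t),f(t))$ is constant. This gives uniqueness.
\end{proof}

\end{document}
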